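\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sub}{\mathfrak{s}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Random Cayley matrices]{Discrepancy and submatrix norms of random Cayley matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

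\begin{abstract}
Let $G$ be a group of order $N$, let $(\varepsilon_c)_{c\in G}$ be independent random signs, and let $X=(\varepsilon_{ab^{-1}})_{a,b\in G}$. We study how large $k$ has to be for all $k\times k$ submatrices of $X$ to have average entry $o(1)$. This is the random model of the Paley graph conjecture. We prove that $k/(\log N\log\log N)\to\infty$ suffices in every finite group, which is optimal for $\FF_2^d$. For every abelian group we determine the threshold, and we find the expected discrepancy up to absolute constants for $k\le\exp((\log N)^{1/36})$. The answer is expressed through the number of subgroups of order at most $k$. In cyclic groups the threshold is $\log N$, as it is for matrices with independent entries.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The Paley graph conjecture predicts that the quadratic residues modulo a prime $p$ are equidistributed on all small sumsets. In a strong form it says that, as soon as $I$ and $J$ have more than a suitable power of $\log p$ elements, about half of the pairs $(a,b)\in I\times J$ have a residue as their sum. The same property defines two-source extractors \cite{CG} and sumset extractors \cite{CL} in theoretical computer science, and it is a strong form of the Ramsey property of a Cayley graph. To know what can be expected of explicit sets, one should first understand random ones.

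Let $G$ be a finite group of order $N\ge3$ and let $(\xi_c)_{c\in G}$ be independent mean-zero random variables with values in $[-1,1]$. We call
\[
X=(\xi_{ab^{-1}})_{a,b\in G}
\]
a \emph{random Cayley matrix}. For an integer $2\le k\le N$ we consider its discrepancy and the largest norm of its small submatrices,
\[
\Delta_k\coloneqq\max_{|I|,|J|\ge k}\frac{1}{|I||J|}\Bigl|\sum_{a\in I,\,b\in J}\xi_{ab^{-1}}\Bigr|,
\qquad
\|X\|_{(k)}\coloneqq\max_{|I|,|J|\le k}\|X\colon\ell_2^J\to\ell_2^I\|.
\]
Replacing $J$ by $J^{-1}$ shows that the matrix $(\xi_{ab})$ gives the same quantities. We speak of the \emph{sign case} if the $\xi_c$ are symmetric $\pm1$ variables. Then $\Delta_k\le\delta$ means that, for all $I,J$ of size at least $k$, the proportion of pairs whose product falls into a uniformly random subset of $G$ is within $\delta/2$ of $1/2$. The problem we address is to find the threshold for $k$ at which $\Delta_k$ becomes small.

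Write $\sub_G(k)$ for the number of subgroups of $G$ of order at most $k$, and put
\[
\sigma_G(k)\coloneqq\log N+\log\sub_G(k).
\]
We will show that in the sign case, for every abelian group and all $2\le k\le\exp((\log N)^{1/36})$,
\begin{equation}\label{eq:intro}
\EE\Delta_k\asymp\min\Bigl\{1,\sqrt{\frac{\sigma_G(k)}{k}}\Bigr\}.
\end{equation}
For arbitrary finite groups we obtain an upper bound, even for $\|X\|_{(k)}$, which matches the worst case of \eqref{eq:intro}.

\subsection{History of the problem and known results}

Throughout, $C$ denotes a positive absolute constant which may change from line to line. We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$, and $\alpha\asymp\beta$ if $\alpha\lesssim\beta\lesssim\alpha$. Logarithms are natural unless a base is given.

For an $N\times N$ matrix with independent sign entries the threshold is $\log N$, by a union bound. For a Cayley matrix this argument fails. There are about $e^{2k\log N}$ pairs $(I,J)$, while a pair of arithmetic progressions sees only $O(k)$ independent signs.

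The best understood question is the extreme one, about submatrices with constant entries. Green \cite{Green} proved in 2005 that the clique number of a random Cayley sum graph has order $\log N$ in cyclic groups and order $\log N\log\log N$ in $\FF_2^d$. Green and Morris \cite{GM} found the asymptotic value for cyclic groups of prime order. Conlon, Fox, Pham, and Yepremyan \cite{CFPY} showed that a random Cayley graph on any finite group has clique number $O(\log N\log\log N)$. For the sparse version of the problem we refer to Alon and Pham \cite{AP}.

The proofs in \cite{Green,GM,CFPY} count sets with a small sumset or product set. This does not control the discrepancy, since a set with a large sumset may still have many pairs on a few popular sums. The study of $\Delta_k$ was started by Mrazovi\'c \cite{Mrazovic}, who proved that $\Delta_k\to0$ in probability in every finite group if
\begin{equation}\label{eq:Mrazovic}
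\frac{k}{\log^2N}\to\infty.
\end{equation}
For abelian groups, Konyagin and Shkredov \cite{KS} relaxed this to
\begin{equation}\label{eq:KS}
\frac{k}{\log N\,(\log\log N)^{10}}\to\infty.
\end{equation}
Both papers also allow sets of different sizes. To our knowledge, \eqref{eq:Mrazovic} and \eqref{eq:KS} are the best conditions known. They leave open whether the threshold has the same order as the clique number, both in the worst case and in the cyclic case that models the Paley graph.

Largest submatrices of random matrices with independent entries and arbitrary variances were estimated by Adamczak, Prochno, Strzelecka, and Strzelecki \cite[Theorem~1.3]{APSS}; see \cite{LS,PT} for later work on the conjectures stated there. Those results do not apply to Cayley matrices, but one step of our argument parallels the method of \cite{APSS}.

\subsection{Lower bounds}

There are two reasons for $\Delta_k$ to be large. A pair of progressions can be translated in $N$ ways, and a small subgroup can be chosen in $\sub_G(k)$ ways. Together they give the following estimate.

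\begin{proposition}\label{prop:lower}
Let $G$ be abelian and $2\le k\le\exp((\log N)^{1/3})$. Then, in the sign case,
\[
\EE\Delta_k\gtrsim\min\bigl\{1,\sqrt{\sigma_G(k)/k}\bigr\}.
\]
\end{proposition}

A group of order at most $k$ is generated by at most $\log_2k$ elements, so
\begin{equation}\label{eq:sigma-range}
\log N\le\sigma_G(k)\lesssim\log k\log N.
\end{equation}
Cyclic groups lie at the lower end of this range. The group $\FF_2^d$ lies at the upper end for $k\le\sqrt N$, because it has at least $2^{j(d-j)}$ subspaces of dimension $j$.

\subsection{Main results valid for all finite groups}

\begin{theorem}\label{thm:general}
For every finite group $G$ and every $2\le k\le N$,
\[
k\,\EE\Delta_k\le\EE\|X\|_{(k)}\lesssim\sqrt{k}\,\bigl(\sqrt{\log k\log N}+\log^5k\bigr).
\]
\end{theorem}

By Proposition~\ref{prop:lower}, this bound and the trivial one $\|X\|_{(k)}\le k$ give the right order for $\FF_2^d$ in the sign case whenever $k\le\exp((\log N)^{1/9})$.

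Here is the plan of the proof. We have to bound $\sum_c\xi_cz(c)$ uniformly over the convolutions $z$ of two sparse vectors. A standard idea, used for instance in \cite{APSS} (see Lemma~2.3 there, which goes back to \cite{RS}, and the proofs of Theorem~1.3 and Proposition~1.7), is to cut a vector into flat layers, estimate the mean for each layer separately, and release the choice of the layer by Gaussian concentration. A layer with support of size $m$ can be chosen in $e^{O(m\log N)}$ ways, and this is compensated by a Lipschitz constant proportional to $m^{-1/2}$.

We apply this to $z$, with the size of the support replaced by the \emph{number of group elements needed to generate it by short words}. Once the generators are fixed, the mean no longer depends on $N$. A potential function then shows that all layers share a single budget of generators, so nothing is lost in summing over them. A budget shared between scales also appears in the work of Burstein, Iosevich, and Krause \cite{BIK} on restricted isometries, where it comes from relative entropy.

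\begin{corollary}\label{cor:general}
Along any sequence of finite groups with $N\to\infty$, we have $\Delta_k\to0$ in probability provided that $k/(\log N\log\log N)\to\infty$. In the sign case and for $G=\FF_2^d$, this condition is also necessary.
\end{corollary}

\subsection{Results for abelian groups}

For abelian groups the two reasons behind Proposition~\ref{prop:lower} are the only ones.

\begin{theorem}\label{thm:abelian}
For every finite abelian group $G$ and every $2\le k\le N$,
\[
\EE\Delta_k\lesssim\frac{\sqrt{\sigma_G(k)}+\log^{18}k}{\sqrt k}.
\]
Consequently, in the sign case \eqref{eq:intro} holds for $2\le k\le\exp((\log N)^{1/36})$.
\end{theorem}

\begin{corollary}\label{cor:abelian}
Let $\tau(G)\coloneqq\sigma_G(\lceil\log^2N\rceil)$. In the sign case, along any sequence of finite abelian groups with $N\to\infty$,
\[
\Delta_k\to0\ \text{ in probability}\quad\Longleftrightarrow\quad k/\tau(G)\to\infty.
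\]
For cyclic groups the condition reads $k/\log N\to\infty$.
\end{corollary}

Intermediate thresholds also occur: counting subspaces gives $\tau(\FF_p^d)\asymp\log N\,(1+\log\log N/\log p)$.

The new ingredient in Theorem~\ref{thm:abelian} is a structural statement about additive quadruples, Proposition~\ref{prop:structure}. Roughly speaking, modulo $m$ suitably chosen generators and small subgroups, all but $k^3m^{-3/2+o(1)}$ additive quadruples in a set of size $k$ become trivial. Since $3/2>1$, the exceptional quadruples are harmless. The trivial ones are controlled by the sizes of the classes, and these sizes add up to $k$.

\subsection{Tail bounds}

Both $\|X\|_{(k)}$ and $k\Delta_k$ are convex $\sqrt k$-Lipschitz functions of $(\xi_c)\in[-1,1]^G$, by \eqref{eq:CS} below. If $F$ is either of them, then \cite[Theorem~6.10]{BLM} gives
\[
\PP(F\ge\EE F+t)\le e^{-t^2/(8k)}\qquad\text{for all }t>0.
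\]
So the upper bounds in Theorems~\ref{thm:general} and~\ref{thm:abelian} hold, with larger constants, with probability at least $1-1/N$.

\begin{remark}
In an undirected Cayley graph one has $\xi_c=\xi_{c^{-1}}$. Choosing one element from each pair $\{c,c^{-1}\}$ splits such a vector into two vectors with independent coordinates, so the upper bounds remain valid. A clique or an independent set of size $k$ forces $\Delta_k\ge1-2/k$. Thus our theorems contain the upper bounds of \cite{Green,CFPY} quoted above, and give clique number $O(\tau(G))$ in every abelian group.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the potential lemma and the known results we use. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, and the upper bound of Theorem~\ref{thm:abelian} in Section~\ref{sec:abelian}. In Section~\ref{sec:lower} we prove Proposition~\ref{prop:lower} and the two corollaries, and say what remains open.

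\section{Preliminaries}\label{sec:prelim}

\subsection{General facts}

The mean of $X$ over $I\times J$ is an average of its means over $k\times k$ blocks. So the maximum defining $\Delta_k$ is attained for $|I|=|J|=k$, and $\Delta_k\le\min\{1,\|X\|_{(k)}/k\}$. Clearly $\Delta_k$ is non-increasing in $k$.

Let $\Sigma_k$ be the set of $x\in\RR^G$ with $\|x\|_2\le1$ and at most $k$ non-zero coordinates. For $x,y\in\Sigma_k$ put
\[
z_{x,y}(c)\coloneqq\sum_{ab^{-1}=c}x_ay_b,
\qquad\text{so that}\qquad
\langle x,Xy\rangle=\sum_{c\in G}\xi_cz_{x,y}(c).
\]
If $x$ and $y$ are supported in $I$ and $J$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
z_{x,y}(c)^2\le\bigl|\{(a,b)\in I\times J:ab^{-1}=c\}\bigr|\sum_{ab^{-1}=c}x_a^2y_b^2.
\end{equation}
In particular $\|z_{x,y}\|_2\le\sqrt k$.

For $\Lambda\subset G$ we write $\Lambda^i$ for the $i$-fold product set, and $i\Lambda$ in additive notation. We call $\Lambda$ \emph{symmetric} if it contains the identity $1_G$ and $\Lambda=\Lambda^{-1}$. The next lemma plays the role of the dimension bound for popular sums of Shkredov and Yekhanin \cite{SY}. Its proof is a variant of the familiar argument in which the smaller of two merging components doubles; compare \cite{CFPY}. We use balls in place of components in order to keep the words short.

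\begin{lemma}\label{lem:growth}
Let $A^*\subset A\subset G$, $\ell\in\NN$, and let $\Lambda_0\subset\Lambda_1\subset\cdots$ be a finite sequence of symmetric sets. Assume that $|A\cap\Lambda_0u|\ge e^{-\ell}|A|$ for all $u\in A^*$. Put
\[
\psi_t(u)\coloneqq\sum_{i=2}^{\ell+1}\log|A\cap\Lambda_t^iu|.
\]
Let $U_t$ be the set of $u\in A^*$ for which there is $v\in A^*$ with $\psi_t(u)\le\psi_t(v)$ and $vu^{-1}\in\Lambda_{t+1}\setminus\Lambda_t^{2\ell+1}$. Then
\begin{equation}\label{eq:budget}
\sum_t|U_t|\le4\ell|A|.
\end{equation}
Moreover, for every $c\in\Lambda_{t+1}\setminus\Lambda_t^{2\ell+1}$,
\begin{equation}\label{eq:one-label}
|U_t|\ge\tfrac12\bigl|\{(v,u)\in A^*\times A^*:vu^{-1}=c\}\bigr|.
\end{equation}
\end{lemma}

\begin{proof}
Let $u\in U_t$, let $v$ be as in the definition, and write $\beta_i(w)=|A\cap\Lambda_t^iw|$. For $2\le i\le\ell+1$ the sets $\Lambda_t^iu$ and $\Lambda_t^{i-1}v$ are disjoint, and both lie in $\Lambda_{t+1}^iu$. Hence
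\[
\psi_{t+1}(u)-\psi_t(u)\ge\sum_{i=2}^{\ell+1}\log\Bigl(1+\frac{\beta_{i-1}(v)}{\beta_i(u)}\Bigr).
\]
We also have
\[
\sum_{i=2}^{\ell+1}\log\frac{\beta_{i-1}(v)}{\beta_i(u)}
=\psi_t(v)-\psi_t(u)+\log\frac{\beta_1(v)}{\beta_{\ell+1}(v)}\ge-\ell.
\]
The function $s\mapsto\log(1+e^s)$ is convex and increasing, so
\[
\psi_{t+1}(u)-\psi_t(u)\ge\ell\log(1+e^{-1})\ge\ell/4.
\]
For $u\in A^*$ the sequence $\psi_t(u)$ is non-decreasing and stays in an interval of length $\ell^2$. Therefore $u$ belongs to at most $4\ell$ of the sets $U_t$, which proves \eqref{eq:budget}.

Finally, $c^{-1}$ also lies in $\Lambda_{t+1}\setminus\Lambda_t^{2\ell+1}$. So each pair counted in \eqref{eq:one-label} has an entry in $U_t$, while an element occurs in at most two such pairs.
\end{proof}

\subsection{Gaussian and Bernoulli processes}

From now on $(g_c)_{c\in G}$ are independent standard Gaussian variables and $(\varepsilon_i)$ are independent symmetric signs. By symmetrization and the contraction principle (see \cite[Chapters~4 and~6]{LT}), every bounded set $\cZ\subset\RR^G$ satisfies
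\begin{equation}\label{eq:contraction}
\EE\sup_{z\in\cZ}\Bigl|\sum_c\xi_cz(c)\Bigr|\le\sqrt{2\pi}\,\EE\sup_{z\in\cZ}\Bigl|\sum_cg_cz(c)\Bigr|.
\end{equation}
We also use Gaussian concentration, Dudley's entropy bound, and the following two results.

\begin{lemma}[{\cite[Theorem~4.1.1]{Tropp}}]\label{lem:Khintchine}
If $A_1,\dots,A_r$ are $d_1\times d_2$ matrices of operator norm at most one, then $\EE\|\sum_i\varepsilon_iA_i\|\le\sqrt{2r\log(d_1+d_2)}$.
\end{lemma}

\begin{lemma}[Sudakov minoration, {\cite[Theorem~6.4.1]{Talagrand}}]\label{lem:Sudakov}
Suppose that vectors $f_1,\dots,f_m$ satisfy $\|f_i\|_\infty\le\beta$ and $\|f_i-f_j\|_2\ge\eta$ for $i\ne j$. Then
\[
\EE\max_{i\le m}\sum_c\varepsilon_cf_i(c)\gtrsim\min\bigl\{\eta\sqrt{\log m},\,\eta^2/\beta\bigr\}.
\]
\end{lemma}

\subsection{Additive combinatorics}\label{sec:additive}

In this subsection $G$ is abelian.

\begin{lemma}\label{lem:subgroups}
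For $k\ge2$ we have $\sigma_G(k^{12})\le25\,\sigma_G(k)$.
\end{lemma}

\begin{proof}
Write a subgroup of order at most $k^{12}$ as a direct sum of cyclic groups. At most $24$ summands have order larger than $\sqrt k$. Collect the others greedily into direct sums of order in $(\sqrt k,k]$ and one remainder of order at most $\sqrt k$. This gives at most $25$ subgroups of order at most $k$. Hence $\sub_G(k^{12})\le N^{24}\sub_G(k)^{25}$.
\end{proof}

With $k$ fixed, a \emph{block} is a set with at most $k^{12}$ elements which is either a subgroup or a progression $\{ja:|j|\le L\}$, where $a\in G$ and $L\ge0$. In particular $\{0,\pm a\}$ is a block. There are at most $N^2$ progressions, so by Lemma~\ref{lem:subgroups}
\begin{equation}\label{eq:blocks}
\text{the number of blocks is at most }e^{26\sigma_G(k)}.
\end{equation}
For a collection $\cB$ of blocks, $\langle\cB\rangle_q$ denotes the set of sums of at most $q$ elements of $\bigcup\cB$. It is a symmetric set.

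Let $\En(B)$ be the number of solutions of $b_1+b_2=b_3+b_4$ in $B$. We need three published results, stated for non-empty $B\subset G$ and $K\ge2$.
\begin{itemize}
\item \emph{Balog--Szemer\'edi--Gowers} \cite[Section~2.5]{TV}. If $\En(B)\ge|B|^3/K$, then some $B'\subset B$ has $|B'|\ge K^{-C}|B|$ and $|B'+B'|\le K^C|B'|$.
\item \emph{Pl\"unnecke--Ruzsa} \cite[Section~6.5]{TV}. If $|B+B|\le K|B|$, then $|3B-2B|\le K^5|B|$.
\item \emph{Sanders} \cite[Theorem~1.1]{Sanders}. If $|B+B|\le K|B|$, then $2B-2B$ contains a set $P$ with $|P|\ge\exp(-C\log^7K)|B|$ which is the sum of a subgroup and at most $C\log^6K$ progressions of the form $\{ja:|j|\le L\}$.
\end{itemize}

\begin{lemma}\label{lem:core}
Let $1\le n\le4k$, $K\ge2$, and $\lambda\coloneqq\lceil C\log^7K\rceil$ with $C$ large enough. If $|B|\le n$ and $\En(B)\ge n^3/K^4$, then there is a sum $P$ of at most $\lambda$ blocks such that some translate of $P$ contains at least $e^{-\lambda}n$ elements of $B$.
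\end{lemma}

\begin{proof}
We have $|B|\ge\En(B)^{1/3}\ge nK^{-4/3}$ and $\En(B)\ge|B|^3/K^4$. So there is $B'\subset B$ with $|B'|\ge K^{-C}n$ and $|B'+B'|\le K^C|B'|$. Let $P\subset2B'-2B'$ be given by Sanders' theorem. Since $|P|\le n^4\le k^{12}$, its summands are blocks. Moreover $P=-P$, so
\[
\sum_{a\in B'+P}|B'\cap(a+P)|=|B'||P|.
\]
As $|B'+P|\le|3B'-2B'|\le K^{C}|B'|$, one of the terms is at least $K^{-C}|P|\ge e^{-\lambda}n$.
\end{proof}

\section{Proofs of the main results}\label{sec:general}

\subsection{A bound for a fixed set of coefficients}

We first keep only the variables $g_c$ with $c$ in a given set. The point is that the resulting bound does not involve $N$. The second step of the proof is Maurey's empirical method, used as in \cite{RV,KMR}.

\begin{proposition}\label{prop:local}
Let $T\subset G$ and $|T|\le M$, where $M\ge2$. Then
\[
\EE\sup_{x,y\in\Sigma_k}\Bigl|\sum_{c\in T}g_cz_{x,y}(c)\Bigr|\lesssim\sqrt k\,\log^2k\,\log M.
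\]
\end{proposition}

\begin{proof}
Let $\Gamma=(g_{ab^{-1}}\ind_T(ab^{-1}))_{a,b\in G}$ and let $\Gamma_{I,J}$ denote its submatrices. The supremum equals $\max_{|I|,|J|\le k}\|\Gamma_{I,J}\|$.

\emph{Step 1: localization.} Put $q=\lceil\log k\rceil$ and $B=(T\cup T^{-1}\cup\{1_G\})^{2q}$. For $Y=\Gamma_{I,J}$,
\[
\|Y\|^{2q}\le\operatorname{tr}(YY^{\mathsf T})^q\le k\max_{a\in I}\bigl((YY^{\mathsf T})^q\bigr)_{aa}.
\]
The last entry is a sum over closed walks of length $2q$ from $a$, and the walks with non-zero weight stay in $Ba$. So it does not change when $Y$ is replaced by $\Gamma_{I\cap Ba,\,J\cap Ba}$, and it is at most $\|\Gamma_{I\cap Ba,\,J\cap Ba}\|^{2q}$. The matrix $\Gamma$ is invariant under right multiplication of both indices by $a^{-1}$. Hence, at the cost of a factor $k^{1/(2q)}\le\sqrt e$, we may restrict $x$ and $y$ to the set $\Sigma$ of vectors in $\Sigma_k$ supported in $B$. With $\lambda\coloneqq\log k\log M$ we have $\log(|B|+M)\lesssim\lambda$.

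\emph{Step 2: entropy.} Define $V_x,V'_y\colon\RR^B\to\RR^T$ by $V_xy=V'_yx=z_{x,y}|_T$. Then $V_x=\sum_ax_aA_a$, where $A_a$ maps distinct basis vectors to distinct basis vectors or to zero. So $\|A_a\|\le1$, and the same is true for $V'_y$. For $x,y,x',y'\in\Sigma$,
\begin{equation}\label{eq:metric}
\|(z_{x,y}-z_{x',y'})\ind_T\|_2\le\|V_{x-x'}\|+\|V'_{y-y'}\|.
\end{equation}

Every $x\in\Sigma$ has $\|x\|_1\le\sqrt k$, so it is the mean of a random vector equal either to $0$ or to $\pm\sqrt k$ times a basis vector. Let $\bar x$ be the average of $r$ independent copies. By symmetrization and Lemma~\ref{lem:Khintchine}, $\EE\|V_{x-\bar x}\|\lesssim\sqrt{k\lambda/r}$, and $\bar x$ takes at most $(2|B|+1)^r$ values. Thus, for $0<u\le2\sqrt k$, the covering numbers $\mathcal N(u)$ of $\Sigma$ in the seminorm $\|V_x\|$ satisfy
\[
\log\mathcal N(u)\lesssim k\lambda^2/u^2.
\]
Since $\|V_x\|\le\|x\|_1$, a volumetric estimate on each support also gives $\log\mathcal N(u)\lesssim k(\lambda+\log(1/u))$ for $u\le1$. The same bounds hold for $\|V'_y\|$. By \eqref{eq:metric} and Dudley's inequality, the expectation is bounded by a constant times
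\[
\int_0^1\sqrt{k(\lambda+\log(1/u))}\,du+\int_1^{2\sqrt k}\frac{\sqrt k\,\lambda}{u}\,du\lesssim\sqrt k\,\lambda\log k.\qedhere
\]
\end{proof}

\subsection{Releasing the layers}

The next proposition reduces both theorems to deterministic statements.

\begin{proposition}\label{prop:layers}
Let $M\ge2$ and $\sigma\ge\log N$. Let $\cF_1\subset\cF_2\subset\cdots$ be families of subsets of $G$, each subset of size at most $M$, with $\emptyset\in\cF_1$ and $|\cF_m|\le e^{m\sigma}$. Let $\cZ\subset\{z_{x,y}:x,y\in\Sigma_k\}$. Assume that for every $z\in\cZ$ there are $s_0\le S$, integers $1\le m_1\le\dots\le m_{s_0}$, and sets $\emptyset=T_0\subset T_1\subset\dots\subset T_{s_0}$ such that $T_s\in\cF_{m_s}$, the vector $z$ is supported in $T_{s_0}$, and
\begin{equation}\label{eq:R}
\sum_{s=1}^{s_0}\sqrt{m_s}\,\bigl(\|z\ind_{T_s\setminus T_{s-1}}\|_2+1\bigr)\le R.
\end{equation}
Then
\[
\EE\sup_{z\in\cZ}\Bigl|\sum_c\xi_cz(c)\Bigr|\lesssim R\sqrt\sigma+S\sqrt k\,\log^2k\,\log M.
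\]
\end{proposition}

\begin{proof}
By \eqref{eq:contraction} we may replace $\xi_c$ by $g_c$. For $T\subset G$ with $|T|\le M$ and $v\in\{1,\dots,k\}$ put
\[
F_{T,v}\coloneqq\sup\Bigl\{\Bigl|\sum_{c\in T}g_cz_{x,y}(c)\Bigr|:x,y\in\Sigma_k,\ \|z_{x,y}\ind_T\|_2\le v\Bigr\}.
\]
This is a $v$-Lipschitz function of $(g_c)$. By Proposition~\ref{prop:local} its mean is at most $\Theta\coloneqq C\sqrt k\log^2k\log M$. Let
\[
Z\coloneqq\sup_{m\ge1}\ \max_{T,T'\in\cF_m}\ \max_{v\le k}\frac{(F_{T\setminus T',v}-\Theta)_+}{v\sqrt{m\sigma}}.
\]
Since $k\le e^\sigma$ and $\sigma\ge1$, Gaussian concentration and a union bound give, for $t\ge4$,
\[
\PP(Z>t)\le\sum_{m\ge1}ke^{2m\sigma}e^{-t^2m\sigma/2}\le2e^{3-t^2/2}.
\]
So $\EE Z\lesssim1$.

Now fix $z\in\cZ$. On the layer $T_s\setminus T_{s-1}$ use $m=m_s$ and the least integer $v\ge1$ with $v\ge\|z\ind_{T_s\setminus T_{s-1}}\|_2$; we have $v\le k$ by \eqref{eq:CS}. Summing over $s$ gives $|\sum_cg_cz(c)|\le S\Theta+ZR\sqrt\sigma$.
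\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\ell=\lceil\log(2k)\rceil$ and $M=(4k^2)^{2\ell+1}$. Let $\cF_m$ consist of $\emptyset$ and of those sets $\{1_G,c_1^{\pm1},\dots,c_m^{\pm1}\}^{2\ell+1}$, with $c_1,\dots,c_m\in G$, which have at most $M$ elements. These families satisfy the assumptions of Proposition~\ref{prop:layers} with $\sigma=2\log N$.

Fix $x,y\in\Sigma_k$, not both zero, and put $z=z_{x,y}$. Let $A$ be the union of their supports and let
\[
r(c)=|\{(a,b)\in A\times A:ab^{-1}=c\}|\le2k.
\]
Start from $\Lambda_0=\{1_G\}$ and go through the elements $c\in AA^{-1}$ in non-increasing order of $r(c)$. Whenever $c\notin\Lambda_t^{2\ell+1}$ for the current set $\Lambda_t$, put $c_t=c$ and $\Lambda_{t+1}=\Lambda_t\cup\{c^{\pm1}\}$. Lemma~\ref{lem:growth} with $A^*=A$ yields
\begin{equation}\label{eq:sum-r}
\sum_tr(c_t)\le2\sum_t|U_t|\le16\ell k.
\end{equation}

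Let $L_s=2^{1-s}k$ for $s=1,\dots,s_0$, where $s_0$ is the first index with $L_{s_0}\le1$. Let $T_s=\Lambda^{2\ell+1}$, where $\Lambda$ is the set obtained after all $c$ with $r(c)\ge L_s$ have been examined, and put $m_s=1+|\{t:r(c_t)\ge L_s\}|$. Since $\Lambda\subset AA^{-1}$, we have $|T_s|\le M$, so $T_s\in\cF_{m_s}$. By construction $T_s\supset\{r\ge L_s\}$. In particular $z$ is supported in $T_{s_0}$, and $r(c)\le2L_s$ for $c\notin T_{s-1}$. By \eqref{eq:CS},
\[
\|z\ind_{T_s\setminus T_{s-1}}\|_2^2\le2L_s\nu_s,\qquad\text{where }\ \nu_s\coloneqq\sum_{ab^{-1}\in T_s\setminus T_{s-1}}x_a^2y_b^2.
\]
We have $\sum_s\nu_s\le1$ and $\sum_sL_s^{-1}\le4$, and \eqref{eq:sum-r} gives $\sum_sL_sm_s\lesssim k\log k$. By the Cauchy--Schwarz inequality, the left-hand side of \eqref{eq:R} is at most
\[
\Bigl(\sum_sL_sm_s\Bigr)^{1/2}\bigl(\sqrt2+2\bigr)\lesssim\sqrt{k\log k}.
\]
As $s_0\lesssim\log k$ and $\log M\lesssim\log^2k$, the theorem follows from Proposition~\ref{prop:layers}.
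\end{proof}

\section{Proofs of the results for abelian groups}\label{sec:abelian}

In this section $G$ is abelian, and $A\subset G$ is a set with $A=-A$ and $n\coloneqq|A|\in[k,4k]$. A \emph{quadruple} is a solution $(a_1,a_2,a_3,a_4)\in A^4$ of $a_1+a_2+a_3+a_4=0$. Given a symmetric set $W$, we call a quadruple \emph{$W$-nontrivial} if none of the sums $a_i+a_j$, $i\ne j$, belongs to $W$. Enlarging $W$ can only decrease the number of such quadruples.

\subsection{The structure of additive quadruples}

\begin{proposition}\label{prop:structure}
For every integer $D\ge2$ there are a collection $\cB$ of at most $CD^2\log^7D$ blocks and an integer $q\le C\log^{14}D$ such that the number of $\langle\cB\rangle_q$-nontrivial quadruples is at most $Cn^3/D^3$.
\end{proposition}

A direct use of Lemma~\ref{lem:growth} would cost a factor $\log k$, which is exactly the factor we want to remove. So we first arrange that the relevant balls are large from the start. Put $K=D^3$, let $\lambda$ be as in Lemma~\ref{lem:core}, and let $\theta\coloneqq e^{-\lambda}/K$.

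\begin{lemma}\label{lem:start}
There are a collection $\cB_0$ of at most $\lambda D^2$ blocks, a symmetric set $\Lambda_0\subset\langle\cB_0\rangle_{2\lambda}$, and a set $A^*=-A^*\subset A$ with the following properties. Every $u\in A^*$ satisfies $|A\cap(u+\Lambda_0)|\ge\theta n$, and all but at most $20n^3/D^3$ quadruples lie in $(A^*)^4$.
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:core} repeatedly, we partition $A$ into sets $A_0,A_1,\dots,A_m$ with $m\le e^\lambda$ and $\En(A_0)<n^3/K^4$. For $j\ge1$, the set $A_j$ lies in a translate of a sum $P_j$ of at most $\lambda$ blocks. By H\"older's inequality for the Fourier transforms, the number of quadruples with $a_1\in A_0$ is at most
\[
\En(A_0)^{1/4}\En(A)^{3/4}\le n^3/K.
\]

For $j\ge1$ call $u\in A$ \emph{$j$-rich} if $|A\cap(u+2P_j)|\ge\theta n$. Fix $j$, $a_3$, and $a_4$. The entries $a_2$ of the quadruples with $a_1\in A_j$ all lie in one translate of $P_j$. If one of them is not $j$-rich, there are therefore fewer than $\theta n$ of them. Summing over $j$, $a_3$, and $a_4$, we get at most $m\theta n^3\le n^3/K$ quadruples in which $a_1$ lies in some $A_j$, $j\ge1$, and $a_2$ is not $j$-rich.

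Call a quadruple \emph{regular} if it has no entry in $A_0$ and, whenever one of its entries lies in $A_j$, the other three are $j$-rich. By symmetry, at most $(4+12)n^3/K$ quadruples are not regular.

Choose $D^2$ independent uniform elements of $A$, and let $\mathcal J$ be the set of those $j\ge1$ for which $A_j$ contains one of them. Let $A^*$ be the set of elements which are $j$-rich for some $j\in\mathcal J$. Since $A=-A$ and $P_j=-P_j$, we have $A^*=-A^*$. For $u\in A$ put
\[
\rho(u)\coloneqq\frac1n\sum_{j:\ u\text{ is $j$-rich}}|A_j|.
\]
Then $\PP(u\notin A^*)\le e^{-D^2\rho(u)}$, and there are at most $\rho(u)^2n^2$ regular quadruples with $a_1=u$. As $\rho^2e^{-D^2\rho}\le D^{-4}$ for all $\rho\ge0$, the expected number of regular quadruples outside $(A^*)^4$ is at most $4n^3/D^4$. Fix an outcome for which this bound holds. Take $\Lambda_0=\{0\}\cup\bigcup_{j\in\mathcal J}2P_j$, and let $\cB_0$ consist of the summands of the $P_j$, $j\in\mathcal J$.
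\end{proof}

In the next proof we pay for $2D$ random elements and gain their $D^2$ sums. Random selection is used in a similar spirit by Bateman and Katz \cite{BK}.

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Take $\cB_0$, $\Lambda_0$, and $A^*$ from Lemma~\ref{lem:start}, and put $\ell=\lceil\log(1/\theta)\rceil\lesssim\log^7D$. We construct $\Lambda_0\subset\Lambda_1\subset\cdots$ and use the notation $\psi_t$, $U_t$ of Lemma~\ref{lem:growth}. Note that $\psi_t(-u)=\psi_t(u)$. Let
\[
W_t\coloneqq(2\ell+1)\Lambda_t,\qquad r^*(c)\coloneqq|\{(a,b)\in A^*\times A^*:a+b=c\}|.
\]
Since $A^*=-A^*$, the number $r^*(c)$ also counts the representations of $c$ as a difference. Given $\Lambda_t$, we distinguish two cases.

\emph{Case 1: some $c\notin W_t$ has $r^*(c)\ge n/D$.} Put $\Lambda_{t+1}=\Lambda_t\cup\{\pm c\}$ and add the block $\{0,\pm c\}$ to our collection. By \eqref{eq:one-label}, $|U_t|\ge n/(2D)$.

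\emph{Case 2: $r^*(c)<n/D$ for all $c\notin W_t$.} Let $Q_t$ be the set of $W_t$-nontrivial quadruples in $(A^*)^4$. For $u\in A^*$ define
\[
\Gamma_u\coloneqq\{(a,b):(u,w,a,b)\in Q_t\text{ and }\psi_t(u)\le\psi_t(w),\text{ where }w=-u-a-b\}.
\]
If $(a,b)\in\Gamma_u$, then $u+a\notin W_t$ and $u+b\notin W_t$. So a given $a$ occurs in at most $r^*(-u-a)<n/D$ pairs of $\Gamma_u$, and likewise for a given $b$. Put
\[
\mu_u\coloneqq\frac{D^2|\Gamma_u|}{n^2},\qquad\gamma\coloneqq\sum_{u\in A^*}\min\{\mu_u,1\}.
\]
If $\gamma<n/D$, we stop.

Otherwise, choose independent uniform elements $a_1,\dots,a_D,b_1,\dots,b_D$ of $A$, and let $\Lambda_{t+1}$ be $\Lambda_t$ together with all $\pm(a_i+b_j)$. We add the $2D$ blocks $\{0,\pm a_i\}$ and $\{0,\pm b_j\}$ to our collection. Let $Y_u$ be the number of $(i,j)$ with $(a_i,b_j)\in\Gamma_u$. Then $\EE Y_u=\mu_u$, and the degree bounds above give $\EE Y_u^2\le\mu_u^2+3\mu_u$. Hence
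\[
\PP(Y_u>0)\ge\frac{\mu_u}{\mu_u+3}\ge\frac14\min\{\mu_u,1\}.
\]
If $(a_i,b_j)\in\Gamma_u$, then $v=u+a_i+b_j=-w$ lies in $A^*$, satisfies $\psi_t(u)\le\psi_t(v)$, and has $v-u\in\Lambda_{t+1}\setminus W_t$. So $u\in U_t$. Thus $\EE|U_t|\ge\gamma/4$, and we fix an outcome with $|U_t|\ge n/(4D)$.

By \eqref{eq:budget} the construction stops after at most $16\ell D$ steps. The final collection $\cB$ has at most $\lambda D^2+32\ell D^2\lesssim D^2\log^7D$ blocks. For the final $t$ we have $\Lambda_t\subset\langle\cB\rangle_{2\lambda}$, so $W_t\subset\langle\cB\rangle_q$ with $q=2\lambda(2\ell+1)\lesssim\log^{14}D$.

It remains to bound $|Q_t|$. We stopped in Case 2 with $\gamma<n/D$, so the set $B=\{u\in A^*:\mu_u\ge1\}$ has at most $n/D$ elements. Two entries of a quadruple in $Q_t$ have their sum outside $W_t$, so they can be completed in fewer than $n/D$ ways. Hence at most $6|B|^2n/D\le6n^3/D^3$ quadruples in $Q_t$ have two or more entries in $B$. Every other quadruple in $Q_t$ has two entries $u,w\notin B$, which we may label so that $\psi_t(u)\le\psi_t(w)$. The number of these quadruples is at most
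\[
12\sum_{u\in A^*\setminus B}|\Gamma_u|\le\frac{12\gamma n^2}{D^2}\le\frac{12n^3}{D^3}.
\]
Together with Lemma~\ref{lem:start}, this gives at most $38n^3/D^3$ quadruples that are $W_t$-nontrivial.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $\cZ$ be the set of vectors $z_{x,y}$ with $x=k^{-1/2}\ind_I$, $y=k^{-1/2}\ind_J$, and $|I|=|J|=k$. Then $k\Delta_k=\sup_{z\in\cZ}|\sum_c\xi_cz(c)|$. Fix such a $z$ and put
\[
A=I\cup(-I)\cup J\cup(-J),\qquad r(c)=|\{(a,b)\in A\times A:a+b=c\}|.
\]
We have $0\le z\le r/k$, and $r(c)^2$ is the number of quadruples with $a_1+a_2=c$.

\emph{Step 1: choice of the layers.} Let $s_1=\lceil\log_2n\rceil$. For $0\le s\le s_1$ apply Proposition~\ref{prop:structure} with $D=\lceil2^{2s/5}\rceil+1$. Let $\cB_s$ consist of $\{0\}$ and all blocks obtained at the scales $0,\dots,s$. Put $W_s=\langle\cB_s\rangle_q$, where $q=\lceil C\log^{14}k\rceil$ is large enough for all scales. Then $W_0\subset W_1\subset\cdots$,
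\begin{equation}\label{eq:scales}
|\cB_s|\lesssim2^{9s/10},\quad\text{and at most }Cn^32^{-6s/5}\text{ quadruples are $W_s$-nontrivial.}
\end{equation}

Define the balls $B_s(u)=A\cap(u+W_s)$, and call $u\in A$ \emph{heavy at scale $s$} if $|B_s(u)|\ge2^{-s}n$. For $s=0,1,\dots,s_1$ in turn, choose a maximal set $Z_s$ of elements heavy at scale $s$ whose balls $B_s(u)$ are disjoint from each other and from all balls chosen at earlier scales. Disjointness gives
\begin{equation}\label{eq:centres}
\sum_s2^{-s}|Z_s|\le1.
\end{equation}
By maximality, every element heavy at scale $s$ lies in $(Z_0\cup\dots\cup Z_s)+2W_s$.

Let $\cB_s'$ be $\cB_s$ together with the blocks $\{0,\pm u\}$ for $u\in Z_0\cup\dots\cup Z_s$. Put
\[
m_s=|\cB_s'|,\qquad T_s=\langle\cB_s'\rangle_{4q+2},\qquad T_{-1}=\emptyset.
\]
Then $T_s$ contains $W_s$ and the sum of any two elements heavy at scale $s$. Every element is heavy at scale $s_1$, so $z$ is supported in $T_{s_1}$. By \eqref{eq:scales} and \eqref{eq:centres},
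\begin{equation}\label{eq:ms}
\sum_s2^{-s}m_s\lesssim1.
\end{equation}

\emph{Step 2: the norm of a layer.} Put $\nu_s=n^{-2}\sum_{c\in T_s\setminus T_{s-1}}r(c)$, so that $\sum_s\nu_s=1$. Let $s\ge1$ and consider a quadruple with $a_1+a_2\in T_s\setminus T_{s-1}$. The sum $a_1+a_2=-(a_3+a_4)$ is not in $W_{s-1}$. So either the quadruple is $W_{s-1}$-nontrivial, or $W_{s-1}$ contains one of
\[
a_1+a_3=-(a_2+a_4),\qquad a_1+a_4=-(a_2+a_3).
\]
In the second case each of the balls $B_{s-1}(a_1)$ and $B_{s-1}(a_2)$ contains $-a_3$ or $-a_4$. Since $a_1+a_2\notin T_{s-1}$, one of these balls has fewer than $2^{1-s}n$ elements. Thus a given pair $(a_1,a_2)$ has at most $2^{2-s}n$ completions of this kind, and there are $\nu_sn^2$ pairs. Using \eqref{eq:scales} we get
\[
\|z\ind_{T_s\setminus T_{s-1}}\|_2^2\le\frac1{k^2}\sum_{c\in T_s\setminus T_{s-1}}r(c)^2\lesssim k\,2^{-s}\bigl(\nu_s+2^{-s/5}\bigr).
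\]
The same bound holds for $s=0$, because $\|z\|_2^2\le k$.

\emph{Step 3: summation.} By the Cauchy--Schwarz inequality and \eqref{eq:ms},
\[
\sum_s\sqrt{m_s}\,\|z\ind_{T_s\setminus T_{s-1}}\|_2
\lesssim\sqrt k\,\Bigl(\sum_s2^{-s}m_s\Bigr)^{1/2}\Bigl(\sum_s\bigl(\nu_s+2^{-s/5}\bigr)\Bigr)^{1/2}\lesssim\sqrt k.
\]
Also $m_s\lesssim2^s$, so $\sum_s\sqrt{m_s}\lesssim\sqrt k$. After shifting the index, \eqref{eq:R} holds with $R\lesssim\sqrt k$ and $S\lesssim\log k$.

Finally, $|T_s|\le(m_sk^{12})^{4q+2}\le M$ for a number $M$ depending only on $k$, with $\log M\lesssim\log^{15}k$. Let $\cF_m$ consist of $\emptyset$ and of the sets $\langle\cB\rangle_{4q+2}$ of size at most $M$, where $\cB$ has between $1$ and $m$ blocks. By \eqref{eq:blocks}, $|\cF_m|\le e^{27m\sigma_G(k)}$. Proposition~\ref{prop:layers} now gives
\[
k\,\EE\Delta_k\lesssim\sqrt{k\,\sigma_G(k)}+\sqrt k\,\log^{18}k.
\]
If $\log k\le(\log N)^{1/36}$, the second term is at most the first. Together with $\Delta_k\le1$ and Proposition~\ref{prop:lower}, this yields \eqref{eq:intro}.
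\end{proof}

\section{Lower bounds and further discussion}\label{sec:lower}

\subsection{Lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Khintchine's inequality for a single pair $(I,J)$ gives $\EE\Delta_k\gtrsim1/k$. So we may assume that $N$ is larger than an absolute constant; in particular $k<N$.

Let $H$ be a subgroup of order at most $k$. Choose a subgroup $H'\supset H$ which is maximal among those of order at most $k$, and an element $a\notin H'$. Then $H'$ and $a$ generate a group of order larger than $k$. So, with $j=\lceil k/|H'|\rceil$, the set
\[
I_H\coloneqq H'+\{0,a,\dots,(j-1)a\}
\]
is a union of $j$ distinct cosets. It satisfies $k\le|I_H|<2k$ and $|I_H-I_H|<4k$. For $t\in G$ let $f_{H,t}$ be the distribution of $t+u-v$, where $u$ and $v$ are independent and uniform in $I_H$. Then
\[
\Delta_k\ge\max_{H,t}\sum_c\xi_cf_{H,t}(c).
\]
Each $f_{H,t}$ is invariant under translation by $H$, is bounded by $1/k$, and is supported on fewer than $4k$ points. Hence $\|f_{H,t}\|_2\ge4\eta$, where $\eta\coloneqq1/(8\sqrt k)$.

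Fix one of these functions, say $f$, with support $S_f$. We count the pairs $(H,t)$ with $\|f_{H,t}-f\|_2\le\eta$. For such a pair and $h\in H$, invariance gives $\|f(\cdot+h)-f\|_2\le2\eta$. So the supports of $f(\cdot+h)$ and $f$ meet, that is, $H\subset S_f-S_f$. As $H$ has at most $\log_2k$ generators, there are at most $(16k^2)^{\log_2k}$ choices for $H$. The supports of $f_{H,t}$ and $f$ also meet, which leaves at most $16k^2$ choices for $t$.

There are $e^{\sigma_G(k)}$ pairs $(H,t)$ in total. Therefore a maximal $\eta$-separated family of the functions $f_{H,t}$ has at least
\[
e^{\sigma_G(k)}(16k^2)^{-1-\log_2k}\ge e^{\sigma_G(k)/2}
\]
members; here we used that $\log k\le(\log N)^{1/3}$ and that $N$ is large. Lemma~\ref{lem:Sudakov} with $\beta=1/k$ completes the proof.
\end{proof}

\subsection{Thresholds}

Put $k_0=\lceil\log^2N\rceil$ and let $N$ be large. Since $0\le\Delta_k\le1$, convergence to zero in probability is equivalent to $\EE\Delta_k\to0$.

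\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
By Lemma~\ref{lem:subgroups}, $\sigma_G(k')\asymp\tau(G)$ for $\log N\le k'\le k_0$. By \eqref{eq:sigma-range}, $\log N\le\tau(G)=o(k_0)$.

If $k/\tau(G)\to\infty$, take $k'=\min\{k,k_0\}$. Then \eqref{eq:intro} gives
\[
\EE\Delta_k\le\EE\Delta_{k'}\lesssim\sqrt{\tau(G)/k'}\to0.
\]
If instead $k\le L\tau(G)$ along a subsequence, for some fixed $L\ge1$, take $k'=\lceil L\tau(G)\rceil$. Then $\EE\Delta_k\ge\EE\Delta_{k'}\gtrsim L^{-1/2}$ along this subsequence. Finally, a cyclic group has at most one subgroup of each order, so $\tau(G)\asymp\log N$ in that case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
With $k'=\min\{k,k_0\}$, Theorem~\ref{thm:general} gives
\[
\EE\Delta_k\le\EE\Delta_{k'}\lesssim\sqrt{\log N\log\log N/k'}\to0.
\]
Necessity follows from Corollary~\ref{cor:abelian}, because $\tau(\FF_2^d)\asymp\log N\log\log N$.
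\end{proof}

\subsection{What remains open}

The additive powers of $\log k$ in our theorems do not affect the thresholds. They do restrict the range in which we know the order of $\EE\Delta_k$, and we have not tried to optimize them. For non-abelian groups our bound is optimal in the worst case, but we do not determine the threshold of each individual group. The proof of Theorem~\ref{thm:abelian} uses commutativity throughout, most seriously in Sanders' theorem. It is natural to ask whether $\tau(G)$ is the threshold in every finite group.

\end{document}
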